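# Infinitesimal isometries for the Carathéodory and Kobayashi metrics

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Much of what is known about invariant metrics goes back to the following theorem of Lempert ([16], [17]; see [11] for a full account).

**Theorem 1.1.** *On a bounded convex domain in $\mathbb C^n$ the Carathéodory and Kobayashi distances coincide, and so do the corresponding infinitesimal metrics.*

This paper asks how much global information an infinitesimal equality of this kind carries. Throughout, manifolds are complex, connected and of positive dimension, and $\rho$ is the Poincaré distance on the unit disk $\mathbb D$, with $\rho(0,\tanh t)=t$. The Carathéodory and Kobayashi *metrics* of $M$ are
$$\gamma_M(x;v)=\sup\{|dG_x(v)| : G\in\mathcal O(M,\mathbb D),\ G(x)=0\},$$
$$\kappa_M(x;v)=\inf\{t>0 : \varphi(0)=x,\ t\varphi'(0)=v \text{ for some }\varphi\in\mathcal O(\mathbb D,M)\}.$$
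The Carathéodory *distance* is $c_M(p,q)=\sup\{\rho(G(p),G(q)):G\in\mathcal O(M,\mathbb D)\}$. By Royden's theorem [19], the Kobayashi *distance* $k_M(p,q)$ is the infimum of the $\kappa_M$-lengths of the curves joining $p$ to $q$. One always has $\gamma_M\le\kappa_M$ and $c_M\le k_M$, and $\gamma_M$ and $c_M$ are continuous.

**Definition 1.2.** A manifold $M$ is *taut* if every sequence in $\mathcal O(\mathbb D,M)$ has a subsequence that converges locally uniformly or diverges compactly. A map $\varphi\in\mathcal O(\mathbb D,M)$ is a *complex geodesic* if it has a holomorphic left inverse.

On a taut manifold $\kappa_M$ is positive on nonzero vectors, and $\kappa_M(x;v)\le1$ exactly when some disk has $\varphi(0)=x$ and $\varphi'(0)=v$. The equality $\gamma_M=\kappa_M$ then says that there is a complex geodesic through every point in every direction. This happens on many nonconvex manifolds, among them the symmetrized bidisk [1], [5], the tetrablock [7], and certain surfaces in polydisks [14], [13].

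Two questions arise about a taut manifold with $\gamma_M=\kappa_M$. Must the distances agree? And what topology can $M$ have? Integration does not answer the first, because $c_M$ need not be *inner*, that is, equal to the infimum of the lengths of curves [2], [21].

Both questions are understood when the geodesics through a point form a smooth foliation, as in Lempert's work; see Patrizio [18] for a recent account. Stanton [20] identified $M$ as a polydisk or a ball under additional hypotheses on the metric. In general, however, geodesics are not determined by their directions, and no continuous choice of them is given. Kosiński and Zwonek [14] and Kosiński and McCarthy [13] met this difficulty for their surfaces, and passed from the metrics to the distances by topological arguments adapted to those examples. To our knowledge neither question has been answered in general. Our first result answers both.

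**Theorem 1.3.** *Let $M$ be a taut manifold of dimension $n$ with $\gamma_M=\kappa_M$. Then $c_M=k_M$, the closed balls of this distance are compact, and $M$ is a Stein manifold diffeomorphic to $\mathbb R^{2n}$.*

In particular every Lempert domain, meaning a taut domain in which any two points lie on a complex geodesic, is diffeomorphic to Euclidean space. Indeed, letting the two points coalesce shows that its metrics agree.

The equality of the distances is a special case of a statement about mappings. Call a holomorphic map $f:M\to N$ a *$\gamma$-isometry at $p$* if $\gamma_N(f(p);df_p(v))=\gamma_M(p;v)$ for all $v$, and define a *$\kappa$-isometry at $p$* in the same way.

**Theorem 1.4.** *Let $M$ be taut with $\gamma_M=\kappa_M$, let $N$ be any manifold, and let $f:M\to N$ be a $\gamma$-isometry at $p$. Then*
$$c_N(f(p),f(q))=k_M(p,q)\qquad\text{for all } q\in M.$$
*If $\dim N=\dim M$, then $f$ is biholomorphic.*

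For a bounded convex domain $M$ the last assertion is due to Vigué [22]. Kosiński and Zwonek [14] suggested that, for a reasonable class of nonsingular subvarieties, inheriting the Carathéodory metric should be equivalent to inheriting the Carathéodory distance. Theorem 1.4 supplies such a class.

**Corollary 1.5.** *Let $V$ be a connected closed submanifold of a taut manifold $N$. Suppose that every direction tangent to $V$ is tangent to a complex geodesic of $N$ lying in $V$. Then $c_V=k_V=c_N|_{V\times V}$, and $V$ is diffeomorphic to a Euclidean space.*

Theorem 1.4 is proved in Section 2. We do not try to choose the geodesics continuously. The Schwarz–Pick lemma confines their second derivatives to certain convex sets, and from slightly larger convex sets one can choose smoothly. The choice is a second order differential equation, whose solutions serve as an exponential map.

The topological part of Theorem 1.3 comes from a result that does not involve the Kobayashi metric. It is proved in Section 3.

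**Theorem 1.6.** *Let $M$ be a manifold of dimension $n$ on which $\gamma_M$ is positive on nonzero vectors. If $c_M$ is inner and complete, then $M$ is diffeomorphic to $\mathbb R^{2n}$.*

For example, the Carathéodory distance fails to be inner on every bounded strongly pseudoconvex domain that is not contractible.

We now come to the counterpart of Vigué's theorem in which the target is convex. Graham [8] proved that a holomorphic map from a taut manifold to a bounded *strictly* convex domain of the same dimension is biholomorphic if it is a $\kappa$-isometry at one point. He pursued the question in [9], and Belkhchicha [3] treated maps into the unit ball of a norm. Strict convexity again serves to make geodesics unique. Vigué's theorem needs no such hypothesis, and as far as we know it has remained open whether Graham's does. It does not.

**Theorem 1.7.** *Let $M$ be a taut manifold of dimension $n$ and let $D\subseteq\mathbb C^n$ be a bounded convex domain. If a holomorphic map $f:M\to D$ is a $\kappa$-isometry at one point, then $f$ is biholomorphic.*

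Coverings preserve the Kobayashi metric, and the universal cover of a taut manifold is taut (see [12]). Lifting to universal covers therefore gives the following statement, of a type studied by Vigué in [23].

**Corollary 1.8.** *Let $M$ be taut, and let $N$ be a manifold of the same dimension that is covered by a bounded convex domain. A holomorphic map $M\to N$ that is a $\kappa$-isometry at one point is a covering map.*

Section 4 collects the facts about analytic disks needed for Theorem 1.7, and Section 5 contains its proof. Tautness cannot be dropped from Theorem 1.3 or Theorem 1.7, as a punctured ball in $\mathbb C^2$ shows. One question is left undecided: we do not know whether, in Theorem 1.3, every pair of points must lie on a single complex geodesic.

## 2. The equality of the metrics and the equality of the distances

This section is devoted to Theorem 1.4. We start with curves in the disk. For a $C^2$ curve $g$ in $\mathbb D$, with a real parameter, put
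$$s=\frac{|\dot g|}{1-|g|^2},\qquad \alpha=\frac1{1-|g|^2}\left|\ddot g+\frac{2\bar g\,\dot g^2}{1-|g|^2}\right|.$$
These are the lengths of the velocity and of the covariant acceleration in the Poincaré metric. They are unchanged when $g$ is composed with an automorphism of $\mathbb D$.

**Definition 2.1.** The curve $g$ is *tame* if $\alpha\le3(1-s^2)$ everywhere. A $C^2$ curve $\sigma$ in a manifold $M$ is *tame* if $G\circ\sigma$ is tame for every $G\in\mathcal O(M,\mathbb D)$.

**Lemma 2.2.** *Tame curves in $\mathbb D$ have the following properties.*

(i) *$s\le1$ and $|\ddot g|\le5$.*

(ii) *$e^{-6t}(1-s(0)^2)\le1-s(t)^2\le e^{6t}(1-s(0)^2)$ for $t\ge0$.*

(iii) *If $g_j$ is tame on $[0,t_j]$, $t_j\to t<\infty$, and $s_j(0)\to1$, then $\rho(g_j(0),g_j(t_j))\to t$.*

*Proof.* Since $\alpha\ge0$ we have $s\le1$, and then $|\ddot g|\le\alpha+2s^2\le5$. Next,
$$\Big|\frac{d}{dt}s^2\Big|\le2s\alpha\le6(1-s^2),$$
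which gives (ii).

For (iii), compose with automorphisms so that $g_j(0)=0$ and $\dot g_j(0)\to1$. By (ii), $\alpha_j\to0$ uniformly. The pairs $(g_j,\dot g_j)$ stay in a compact subset of $\mathbb D\times\mathbb C$ and satisfy
$$\ddot g_j=-\frac{2\bar g_j\dot g_j^2}{1-|g_j|^2}+o(1).$$
The unperturbed equation with initial data $(0,1)$ has the solution $\tanh$. By Gronwall's inequality $g_j(t_j)\to\tanh t$. ∎

For the rest of the section, $M$, $N$, $f$ and $p$ are as in Theorem 1.4, and $n=\dim M$. Write $\kappa$ for $\kappa_M=\gamma_M$. This is a continuous field of norms on $TM$, so $k_M$ is an inner distance that induces the topology of $M$. Let
$$\mathcal I=\{(x,v)\in TM:\kappa(x;v)<1\},\qquad I=\mathcal I\cap T_pM.$$
A vector field on $\mathcal I$ is *of second order* if in local coordinates it has the form $(v,a(x,v))$. Its integral curves are the pairs $(\sigma,\dot\sigma)$ with $\ddot\sigma=a(\sigma,\dot\sigma)$, and we call $\sigma$ a *trajectory*.

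**Proposition 2.3.** *There is a smooth vector field of second order on $\mathcal I$ all of whose trajectories are tame.*

*Proof.* In local coordinates, say that $a\in\mathbb C^n$ is *allowed* at $(x,v)$ if
$$|D^2G_x(v,v)+dG_x(a)|\le3\big(1-|dG_x(v)|^2\big)\tag{2.4}$$
for all $G\in\mathcal O(M,\mathbb D)$ with $G(x)=0$. This is the tameness condition at an instant when the position, velocity and acceleration are $x$, $v$ and $a$. It is therefore independent of the coordinates. It is also a convex condition on $a$.

Fix $(x_0,v_0)\in\mathcal I$. Choose $\varphi\in\mathcal O(\mathbb D,M)$ with $\varphi(0)=x_0$ and $\varphi'(0)=v_0$, and let $a_0=\varphi''(0)$. If $G(x_0)=0$, the Schwarz–Pick lemma applied to $G(\varphi(\zeta))/\zeta$ gives
$$|D^2G_{x_0}(v_0,v_0)+dG_{x_0}(a_0)|\le2\big(1-|dG_{x_0}(v_0)|^2\big).\tag{2.5}$$

We claim that $a_0$ is allowed at every point near $(x_0,v_0)$. If not, there are $(x_j,v_j)\to(x_0,v_0)$ and functions $G_j$ vanishing at $x_j$ for which (2.4) fails. A subsequence converges to some $G\in\mathcal O(M,\mathbb D)$ with $G(x_0)=0$. For this $G$ the left side of (2.5) is at least $3(1-|dG_{x_0}(v_0)|^2)$. That is impossible, because $|dG_{x_0}(v_0)|\le\kappa(x_0;v_0)<1$.

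Thus $\mathcal I$ is covered by open sets that carry smooth second order fields with allowed accelerations. Patch these fields with a partition of unity. The result is of second order, and by convexity its accelerations are allowed. ∎

Fix such a field, and for $v\in I$ let $\sigma_v$ be the trajectory with $\sigma_v(0)=p$ and $\dot\sigma_v(0)=v$. Put
$$B_t=\{q:k_M(p,q)<t\},\qquad T=\sup\{t: B_t\text{ is relatively compact}\}\in(0,\infty].$$
As long as $\sigma_v$ exists, its speed is less than $1$, so $\sigma_v(t)\in B_t$ for $t>0$. Apply Lemma 2.2(ii) to every $G\circ\sigma_v$ and use $\gamma_M=\kappa$. This gives
$$1-\kappa(\sigma_v(t);\dot\sigma_v(t))^2\ \ge\ e^{-6t}\big(1-\kappa(p;v)^2\big).$$
Hence, up to any time less than $T$, the integral curve stays in a compact subset of $\mathcal I$. Every $\sigma_v$ is therefore defined on $[0,T)$.

Now let $d(q)=c_N(f(p),f(q))$. This function is continuous and satisfies $|d(q)-d(q')|\le c_M(q,q')$. In particular $d\le k_M(p,\cdot)$. Let $\Omega_t$ be the component of $\{d<t\}$ that contains $p$. Since $B_t$ is connected, $B_t\subseteq\Omega_t$.

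**Lemma 2.6.** *For $0<t<T$ we have $\Omega_t=B_t=\{\sigma_v(t):v\in I\}$. Moreover, $d=k_M(p,\cdot)$ on $B_T$.*

*Proof.* The set $W=\{(t,q):0<t<T,\ q\in\Omega_t\}$ is open and connected in $\mathbb R\times M$. Consider the smooth map
$$E:(0,T)\times I\to W,\qquad E(t,v)=(t,\sigma_v(t)).$$

We first show that $E$ is proper. Otherwise there is a sequence with $\kappa(p;v_j)\to1$ and $E(t_j,v_j)\to(t,q)\in W$. Since $f$ is a $\gamma$-isometry at $p$, there are $H_j\in\mathcal O(N,\mathbb D)$ such that the tame curves $H_j\circ f\circ\sigma_{v_j}$ have initial speeds tending to $1$. Lemma 2.2(iii) gives $d(q)\ge t$, contrary to $q\in\Omega_t$.

So $E$ has a degree. Since $E$ preserves the first coordinate, this degree is the Brouwer degree at $p$ of $v\mapsto\sigma_v(t)$, for any $t\in(0,T)$.

As $\gamma_M(p;\cdot)$ is a norm, there is a holomorphic map $z:M\to\mathbb D^n$ with $z(p)=0$ that gives coordinates on a neighborhood $U$ of $p$. For small $t$ we have $B_t\subseteq U$. By Lemma 2.2(i),
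$$z(\sigma_v(t))=t\,dz_p(v)+O(t^2)$$
uniformly in $v\in I$. For small $t$, then, the linear homotopy between $z(\sigma_v(t))$ and $t\,dz_p(v)$ has no zeros with $\kappa(p;v)\ge\frac12$. The degree is therefore $1$, and $E$ is onto. This proves the first assertion.

If $k_M(p,q)=t\in(0,T)$, then $q\in\partial B_t$ because $k_M$ is inner. Thus $q\in\partial\Omega_t$, and $d(q)=t$. ∎

**Lemma 2.7.** *$T=\infty$.*

*Proof.* Suppose $T<\infty$. It suffices to show that $B_T$ is relatively compact. For then a small $\varepsilon$-neighborhood of $B_T$ is relatively compact, and it contains $B_{T+\varepsilon}$ because $k_M$ is inner.

Let $x_j$ be a sequence in $B_T$. By Lemma 2.6, $x_j=\sigma_j(t_j)$ for some trajectory $\sigma_j$ starting at $p$ and some $t_j\in(T/2,T)$. Choose $\varphi_j\in\mathcal O(\mathbb D,M)$ with $\varphi_j(0)=x_j$ and $\varphi_j'(0)=\dot\sigma_j(t_j)$. Put $\delta=\min(\frac1{12},\frac T2)$ and let $0<u\le\delta$.

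Take $G\in\mathcal O(M,\mathbb D)$ with $G(x_j)=0$, and write $b=dG(\dot\sigma_j(t_j))$. The Cauchy estimates and Lemma 2.2(i) give
$$|G(\varphi_j(-u))+ub|\le2u^2,\qquad |G(\sigma_j(t_j-u))+ub|\le\tfrac52u^2 .$$
Both values of $G$ lie in the disk $|\zeta|\le\frac12$, where the Poincaré density is at most $\frac43$. Hence $c_M(\varphi_j(-u),\sigma_j(t_j-u))\le6u^2$, and
$$d(\varphi_j(-u))\le t_j-u+6u^2\le t_j-\tfrac u2 .$$

The arc $\varphi_j([-\delta,0])$ thus lies in $\{d<t_j\}$. It contains $x_j$, so it lies in $\Omega_{t_j}=B_{t_j}$, where $d=k_M(p,\cdot)$. Consequently $k_M(p,\varphi_j(-\delta))<T-\delta/2$, and the points $\varphi_j(-\delta)$ stay in a compact set. By tautness a subsequence of $\varphi_j$ converges, and with it $x_j=\varphi_j(0)$. ∎

We can now finish the proof of Theorem 1.4. Lemmas 2.6 and 2.7 give the formula for the distance and show that closed Kobayashi balls are compact. Taking $f$ to be the identity and varying $p$ gives $c_M=k_M$. In particular, bounded holomorphic functions separate points, and we have seen that they provide local coordinates. Closed Carathéodory balls are holomorphically convex, and they are compact and exhaust $M$. So $M$ is Stein.

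Finally let $\dim N=n$. The distance formula shows that $f$ is proper and that $f^{-1}(f(p))=\{p\}$. The fibers of $f$ are compact analytic subsets of a Stein manifold, hence finite. Thus $f$ is a finite branched covering of $N$. Since $df_p$ is invertible, the covering has one sheet, and $f$ is biholomorphic. ∎

## 3. Manifolds with a complete inner Carathéodory distance are cells

We turn to Theorem 1.6. The method is that of the critical point theory of distance functions, which goes back to Grove and Shiohama [10]. The particular feature here is that the distance from a point is, up to reparametrization, a *maximum* of smooth functions. A direction of descent for the maximum is a direction of descent for every function that attains it.

Let $M$ be as in Theorem 1.6. Bounded holomorphic functions give coordinates at each point $q$. So in any chart at $q$ there is $\eta>0$ with
$$c_M(q,x)\ge\eta|x-q|\qquad\text{for $x$ near $q$}.\tag{3.1}$$
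Since $c_M$ is continuous and inner, it follows that $c_M$ induces the topology of $M$. By the Hopf–Rinow theorem for complete locally compact length spaces [4, I.3.7], closed balls are compact and any two points are joined by a shortest curve.

Fix $p\in M$, and let $\mathcal B$ be the compact family of all $G\in\mathcal O(M,\mathbb D)$ with $G(p)=0$. Put
$$u(x)=\tanh c_M(p,x)=\max_{G\in\mathcal B}\operatorname{Re}G(x).$$
Say that $G\in\mathcal B$ is *active* at $x$ if $\operatorname{Re}G(x)=u(x)$. Say that $w\in T_xM$ *points outward* if $\operatorname{Re}dG_x(w)>0$ for every $G$ active at $x$. The outward vectors at $x$ form a convex cone. By the compactness of $\mathcal B$, the set of all outward vectors is open in $TM$.

**Lemma 3.2.** *There is an outward vector at every $q\ne p$. In coordinates $z$ centered at $p$, the vector $z$ points outward at the point $z$ whenever $z\neq0$ is small.*

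*Proof.* Choose $q_j\ne q$ tending to $q$ along a shortest curve from $p$. If $G$ is active at $q$, then by (3.1)
$$\operatorname{Re}\big(G(q)-G(q_j)\big)\ge u(q)-u(q_j)\ge(1-u(q)^2)\,c_M(q,q_j)\ge(1-u(q)^2)\,\eta\,|q-q_j|.$$
Hence any limit point of $(q-q_j)/|q-q_j|$ points outward.

Near $p$ the Cauchy estimates give $dG_z(z)=G(z)+O(|z|^2)$, uniformly on $\mathcal B$. If $G$ is active at $z$, then $\operatorname{Re}G(z)=u(z)$, which by (3.1) is at least a fixed positive multiple of $|z|$. ∎

By Lemma 3.2 and a partition of unity, there is a smooth vector field $Y$ on $M$ that points outward on $M\setminus\{p\}$ and equals $z$ near $p$. Multiply $Y$ by a positive function, equal to $1$ near $p$, so that it becomes bounded in a complete Riemannian metric. Its flow $\Phi_t$ is then defined for all $t$.

If $x\ne p$ and $G$ is active at $x$, then
$$u(\Phi_t(x))\ge\operatorname{Re}G(\Phi_t(x))>u(x)$$
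for small $t>0$. So $u$ is strictly increasing along every orbit other than $\{p\}$. A backward orbit stays in a compact ball. Its limit set is invariant under the flow, and $u$ is constant on it, so this set is $\{p\}$. Thus $\Phi_t(x)\to p$ as $t\to-\infty$, for every $x$.

For $z\in\mathbb C^n$ define $\Psi(z)=\Phi_t(e^{-t}z)$, where $t$ is so large that $e^{-t}z$ lies in a fixed coordinate ball on which $Y=z$. The value does not depend on $t$. The map $\Psi$ is an injective local diffeomorphism, and it is onto by the preceding paragraph. This proves Theorem 1.6. ∎

Under the hypotheses of Theorem 1.3, Section 2 shows that $c_M=k_M$ is inner and complete. So Theorem 1.6 completes the proof of Theorem 1.3.

In Corollary 1.5, the manifold $V$ is taut, and the hypothesis gives $\kappa_V\le\gamma_N$ on $TV$. Since $\gamma_N\le\gamma_V\le\kappa_V$ there, all three metrics agree. The corollary follows from Theorem 1.3 and from Theorem 1.4 applied to the inclusion map at each point.

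## 4. Some properties of analytic disks

Here we prepare for Theorem 1.7. Let $D\subseteq\mathbb C^n$ be a bounded convex domain containing $0$, and let
$$\mathcal D=\{\varphi\in\mathcal O(\mathbb D,D):\varphi(0)=0\}.$$
By the maximum principle, a holomorphic map $\mathbb D\to\overline D$ that fixes $0$ belongs to $\mathcal D$. Hence $\mathcal D$ is compact and convex. So are the sets
$$K_r=\{\varphi(r):\varphi\in\mathcal D\},\qquad 0\le r<1.$$
Write $D_r$ for the interior of $K_r$, and put $D_1=D$. For $0<r\le1$,
$$\varphi(\zeta)\in D_r\quad(\varphi\in\mathcal D,\ |\zeta|<r),\qquad\quad D_r=\bigcup_{s<r}K_s.\tag{4.1}$$

To check this for $r<1$, note that if $|\zeta_0|<r$, then $\zeta\mapsto\varphi(\zeta_0\zeta/r)+\zeta a$ is in $\mathcal D$ for all small $a$. This gives the first statement. The union is then a convex subset of $D_r$ that is dense in $K_r$, so it equals $D_r$. For $r=1$, use the Riemann maps of the slices of $D$ by complex lines through $0$. Note also that, by the compactness of $\mathcal D$, each neighborhood of $K_r$ contains $K_s$ for some $s>r$.

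For a point $z$ of a compact convex set $K\subseteq\mathbb C^n$, let $E_K(z)$ be the set of $a$ such that $z+\lambda a\in K$ for all small $\lambda\in\mathbb C$. This is a complex linear subspace, and we call its dimension the *rank* of $z$ in $K$. The points of rank $0$ are the *complex extreme points* of $K$.

**Lemma 4.2.** *Let $0\neq a\in E_K(z)$ and let $L=\{\lambda\in\mathbb C:z+\lambda a\in K\}$. If $\lambda\in\partial L$, then $z+\lambda a$ has smaller rank than $z$.*

*Proof.* The point $z$ lies on an open segment joining $z+\lambda a$ to another point of $K$. By convexity $E_K(z+\lambda a)\subseteq E_K(z)$. The vector $a$ belongs to the second space and not to the first. ∎

The next lemma is our substitute for the uniqueness of geodesics. The perturbation in its proof is of the kind that de Leeuw and Rudin [6] used to study extreme points in $H^1$.

**Lemma 4.3.** *Let $0<r<1$ and $\varphi\in\mathcal D$, and suppose that $q=\varphi(r)$ is a complex extreme point of $K_r$. If $\chi\in\mathcal D$ satisfies either $\chi(r)=q$ or $\chi'(0)=\varphi'(0)$, then $\chi=\varphi$.*

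*Proof.* Let $b$ be a finite Blaschke product that divides $(\chi-\varphi)/\zeta$. For $\lambda\in\mathbb D$ put
$$\varphi_\lambda=\frac{\varphi+\chi}2+\frac{\lambda b^{-1}+\bar\lambda b}{4}\,(\chi-\varphi).$$
This map is bounded and holomorphic, and it vanishes at $0$. On the unit circle the coefficient of $\chi-\varphi$ lies in $[-\frac12,\frac12]$, so almost all boundary values of $\varphi_\lambda$ lie in $\overline D$. By the Poisson formula $\varphi_\lambda\in\mathcal D$, and so $\varphi_\lambda(r)\in K_r$.

Suppose first that $\chi(r)=q$ and $\chi\ne\varphi$. Let $m\ge1$ be the order of vanishing of $\chi-\varphi$ at $r$, and take $b=\big(\frac{\zeta-r}{1-r\zeta}\big)^m$. Then $\varphi_\lambda(r)=q+\lambda a$ with $a\ne0$, contrary to the hypothesis on $q$.

Suppose next that $\chi'(0)=\varphi'(0)$, and take $b=\zeta$. Then
$$\varphi_\lambda(r)=q+\mu\,(\chi(r)-q),\qquad \mu=\tfrac12+\tfrac14(\lambda r^{-1}+\bar\lambda r).$$
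As $\lambda$ runs over $\mathbb D$, the number $\mu$ fills an open ellipse. This ellipse contains $0$, because $r^{-1}+r>2$. Hence $\chi(r)=q$, and the first case applies. ∎

A taut manifold may have no nonconstant holomorphic functions, so we need a replacement for the two-constants theorem. The argument below adapts one of Lehto and Virtanen [15] for normal functions.

**Lemma 4.4.** *Let $M$ be taut, and let $h_j:\overline{\mathbb D}\to M$ be continuous maps that are holomorphic in $\mathbb D$. If $h_j$ tends to a point $x\in M$ uniformly on a closed arc $\Lambda\subsetneq\partial\mathbb D$ of positive length, then $h_j(0)\to x$.*

*Proof.* Transfer the maps conformally to the strip $S=\{0<\operatorname{Im}\zeta<2\}$, so that $\Lambda$ corresponds to $\mathbb R\cup\{\pm\infty\}$. They are then continuous on $\overline S\cup\{\pm\infty\}$. Take a chart centered at $x$ that contains the closed unit ball $\overline U$. For large $j$ we have $|h_j|\le\varepsilon_j$ on $\mathbb R\cup\{\pm\infty\}$, where $0<\varepsilon_j<1$ and $\varepsilon_j\to0$.

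Let $t_j$ be the largest number in $(0,1]$ such that $h_j$ maps $\{0\le\operatorname{Im}\zeta\le t_j\}$ into $\overline U$. By the three lines theorem,
$$|h_j(\zeta)|\le\varepsilon_j^{\,1-\operatorname{Im}\zeta/t_j}$$
on that strip. If $t_j<1$, maximality and continuity at $\pm\infty$ give $\xi_j\in\mathbb R$ with $|h_j(\xi_j+it_j)|=1$. If $t_j=1$, put $\xi_j=0$.

The maps $H_j(\zeta)=h_j(\xi_j+t_j\zeta)$ are holomorphic on $S$ and tend to $x$ on $\{0<\operatorname{Im}\zeta<1\}$. By tautness and the identity theorem they tend to $x$ on all of $S$. In particular $H_j(i)\to x$. This forces $t_j=1$ for large $j$, and then $H_j=h_j$. ∎

## 5. Which maps into a convex domain are isometries at a point?

It remains to prove Theorem 1.7. Let $f:M\to D$ be a $\kappa$-isometry at $p$, and translate $D$ so that $f(p)=0$. Since $\kappa_M$ is positive on nonzero vectors, $df_p$ is invertible.

A *lift* of $\varphi\in\mathcal D$ is a map $\psi\in\mathcal O(\mathbb D,M)$ with $\psi(0)=p$ and $f\circ\psi=\varphi$. A lift is unique if it exists, because $f$ is injective near $p$.

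**Lemma 5.1.** *If $\varphi\in\mathcal D$ and $\varphi(r)$ is a complex extreme point of $K_r$ for some $r\in(0,1)$, then $\varphi$ has a lift.*

*Proof.* The vector $v=df_p^{-1}(\varphi'(0))$ satisfies $\kappa_M(p;v)\le1$. So there is $\psi\in\mathcal O(\mathbb D,M)$ with $\psi(0)=p$ and $\psi'(0)=v$. Apply Lemma 4.3 to $\chi=f\circ\psi$. ∎

Let $R\in(0,1]$ be the supremum of the $r$ for which the local inverse of $f$ at $0$ extends holomorphically to $D_r$. By (4.1) this inverse extends to a map $g:D_R\to M$, and $f\circ g=\mathrm{id}$. If $R=1$, then $g\circ f$ is the identity near $p$, hence on $M$, and the theorem is proved. We assume that $R<1$ and seek a contradiction.

Call $q\in\partial D_R$ *regular* if $g$ extends holomorphically to the union of $D_R$ and a ball $V_q$ centered at $q$. Let $Z$ be the compact set of boundary points that are not regular. We shall use the following test:
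$$\text{if } D_R\ni z_j\to q\in\partial D_R,\ \ g(z_j)\to y,\ \text{ and $df_y$ is invertible, then $q$ is regular.}\tag{5.2}$$
Indeed, the local inverse of $f$ at $y$ is defined on a ball $V_q$. It agrees with $g$ near $z_j$ for large $j$, and hence on the convex set $V_q\cap D_R$.

**Lemma 5.3.** *The set $Z$ contains a complex extreme point of $K_R$.*

*Proof.* Suppose first that $Z$ is empty. If two balls $V_q$ and $V_{q'}$ meet, their intersection contains a point of the segment $[q,q']\subseteq K_R$, and so it meets $D_R$. The local extensions are therefore compatible. They extend $g$ to a neighborhood of $K_R$, and hence to some $D_s$ with $s>R$. This contradicts the choice of $R$.

So we may choose $q\in Z$ of largest Euclidean norm. Suppose that $q+\mathbb Da\subseteq K_R$ with $a\ne0$. There is $\lambda_0\in\mathbb D$ with $|q+\lambda_0a|>|q|$, and $g$ extends holomorphically near $q+\lambda_0a$. Let $t_j\uparrow1$ and put
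$$\Delta_j(\lambda)=g\big(t_j(q+\lambda a)\big),\qquad\lambda\in\mathbb D.$$
The points $\Delta_j(\lambda_0)$ converge to a point at which $df$ is invertible. By tautness we may assume that $\Delta_j\to\Delta\in\mathcal O(\mathbb D,M)$.

The Jacobian of $f$ has no zeros along $\Delta_j$. By Hurwitz's theorem, applied in charts, the set of $\lambda$ for which it vanishes at $\Delta(\lambda)$ is open as well as closed. This set omits $\lambda_0$, so it is empty. Now (5.2), with $z_j=t_jq$, shows that $q$ is regular, a contradiction. ∎

Fix a complex extreme point $q$ of $K_R$ that lies in $Z$. By Lemma 4.3 there is exactly one $\varphi\in\mathcal D$ with $\varphi(R)=q$. By Lemma 5.1 it has a lift $\psi$. Put $x=\psi(R)$.

**Lemma 5.4.** *$g(z)\to x$ as $z\to q$ in $D_R$.*

*Proof.* We prove the following assertion by induction on $m$. By (4.1), the case $m=n$ is the lemma.

> If $0<s_j<R$, if $z_j$ has rank at most $m$ in $K_{s_j}$, and if $z_j\to q$, then $g(z_j)\to x$.

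Note that $s_j\to R$ in this situation, since $q\notin D_R$.

Let $m=0$. Write $z_j=\varphi_j(s_j)$ with $\varphi_j\in\mathcal D$. By Lemma 5.1, $\varphi_j$ has a lift $\psi_j$. The maps $\psi_j$ and $g\circ\varphi_j$ agree near $0$, hence on $|\zeta|<R$, so $g(z_j)=\psi_j(s_j)$. By tautness, every subsequence of $\psi_j$ has a further subsequence that converges. Any limit $\psi_\infty$ satisfies $f(\psi_\infty(R))=q$. Hence $f\circ\psi_\infty=\varphi$ and $\psi_\infty=\psi$. It follows that $g(z_j)\to\psi(R)=x$.

Now let $m\ge1$. By the inductive hypothesis we may assume that each $z_j$ has rank exactly $m$. Choose $0\ne a_j\in E_{K_{s_j}}(z_j)$ and let
$$L_j=\{\lambda\in\mathbb C:z_j+\lambda a_j\in K_{s_j}\}.$$
This is a compact convex set with $0$ in its interior. Multiply $a_j$ by a scalar so that $\overline{\mathbb D}\subseteq L_j$ and $1\in\partial L_j$. Then $L_j\subseteq\{\operatorname{Re}\lambda\le1\}$. Also $a_j\to0$, because $z_j+\overline{\mathbb D}a_j\subseteq K_R$ and $q$ is a complex extreme point of $K_R$.

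Let $\Lambda_j$ be the arc of $\partial L_j$ in the sector $|\arg\lambda|\le\pi/4$. It lies in $|\lambda|\le\sqrt2$. By Lemma 4.2 and the inductive hypothesis,
$$g(z_j+\lambda a_j)\to x\qquad\text{uniformly for }\lambda\in\Lambda_j.\tag{5.5}$$

Let $\omega_j$ be the harmonic measure of $\Lambda_j$ in the interior of $L_j$. The function $\operatorname{Re}(\lambda^2)$ vanishes on the sides of the sector and is at most $1$ on $\Lambda_j$. The maximum principle gives $\omega_j(\frac12)\ge\frac14$. Harnack's inequality in $\mathbb D$ then gives $\omega_j(0)\ge\frac1{12}$.

So there are Riemann maps $\theta_j:\overline{\mathbb D}\to L_j$, with $\theta_j(0)=0$, that carry one fixed arc of length $\pi/6$ into $\Lambda_j$. The maps $h_j=g(z_j+\theta_ja_j)$ are continuous on $\overline{\mathbb D}$, since $K_{s_j}\subseteq D_R$. By (5.5) and Lemma 4.4, $g(z_j)=h_j(0)\to x$. ∎

In view of (5.2) and Lemma 5.4, the next lemma provides the contradiction we are seeking.

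**Lemma 5.6.** *The differential $df_x$ is invertible.*

*Proof.* Let $\Omega=g(D_R)$. This set is open and connected. It is closed in $f^{-1}(D_R)$, being the set on which $g\circ f$ is the identity. So $\Omega$ is a component of $f^{-1}(D_R)$.

Work in a chart at $x$. Put $e=\psi'(R)$ and $w=df_x(e)=\varphi'(R)$. We claim that $q-t_0w\in D_R$ for some $t_0>0$. Otherwise we could separate $D_R$ from the set $\{q-tw:t\ge0\}$, and obtain a real linear functional $\ell$ with $\ell<\ell(q)$ on $D_R$ and $\ell(w)\le0$. But the harmonic function $\ell\circ\varphi$ is less than $\ell(q)$ on $|\zeta|<R$ and equals $\ell(q)$ at $R$. Hopf's lemma gives $\ell(w)>0$, which proves the claim.

By convexity, if $z\in K_R$ is close to $q$ and $w'$ is close to $w$, then $z-tw'\in D_R$ for $0<t\le t_0$. For $y$ near $x$ and $t$ small,
$$f(y-te)=f(y)-tw',\qquad w'=\int_0^1df_{y-\tau te}(e)\,d\tau,$$
and this $w'$ is close to $w$. Hence there are a ball $U$ about $x$ and a number $t_1>0$ such that
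$$f(y-te)\in D_R\qquad\text{whenever } y\in U,\ f(y)\in K_R,\ 0<t\le t_1.\tag{5.7}$$
In particular $f(x-t_1e)\in D_R$. Shrink $U$ so that $f(U-t_1e)\subseteq D_R$.

Each of the segments in (5.7) meets the ball $U-t_1e$, so they all lie in one component of $f^{-1}(D_R)$. Taking $y=\psi(r)=g(\varphi(r))$, with $r<R$ close to $R$, shows that this component is $\Omega$. We draw two conclusions.

First, $U\cap f^{-1}(D_R)\subseteq\Omega$. So each point of $D_R$ has at most one preimage in $U$.

Second, if $y\in U$ and $f(y)=q$, then by Lemma 5.4
$$y=\lim_{t\downarrow0}\,(y-te)=\lim_{t\downarrow0}\,g\big(f(y-te)\big)=x.$$

Thus $x$ is isolated in its fiber, and $f$ is a finite branched covering from a neighborhood of $x$ in $U$ onto a ball about $q$. That ball meets $D_R$ in a nonempty open set, so by the first conclusion the covering has one sheet. It is therefore biholomorphic, and $df_x$ is invertible. ∎

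By (5.2) the point $q$ is regular, although it was chosen in $Z$. Hence $R=1$, and Theorem 1.7 is proved. ∎
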